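\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\defproblem}[3]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Stored:} #2\\ \textbf{Task:} #3\end{minipage}}\medskip}

\title{Planar Digraphs Have No Small Scale-Free Distance Labels:\\
Near-Optimal Bounds in the Aspect Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thorup's $(1+\eps)$-approximate distance labels for planar graphs consist of
$\Oh(\eps^{-1}\log n)$ words if the graph is undirected, and of
$\Oh(\eps^{-1}\log n\log(nW))$ words if it is directed, where $W$ is the aspect
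ratio of the edge weights. We show that the linear dependence on $\log W$
cannot be avoided in the directed case, even for acyclic graphs and arbitrary
constant stretch. For $W\ge n^3$ and fixed stretch, we prove the following.
\begin{itemize}
\item If $\log W\le\sqrt n$, labels need $\Omega(\log W\log n/\log\log W)$
bits. For larger $W$ they need $\Omega(\sqrt n\log(2\log W/\sqrt n))$ bits.
These bounds are optimal up to a factor $\Oh(\log^2 n)$, and up to a constant
factor once $\log W\ge n^{1/2+\Omega(1)}$.
\item If the weights are unbounded, every routing scheme with polylogarithmic
addresses needs tables of $n/\operatorname{polylog} n$ bits.
\end{itemize}
As a consequence of the first result, even unweighted planar digraphs need labels
of $\Omega(\log^2 n/\log\log n)$ bits, whereas $\Oh(\log n)$ bits suffice for
unweighted undirected planar graphs. We also show that the optimal length of
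bottleneck labels for planar digraphs with weights in $\{1,\dots,n\}$ is
$\Theta(\sqrt n\log n)$.
\end{abstract}

\section{Introduction}

\emph{Distance labels} are a distributed representation of a graph metric. Each
vertex receives a short string, and the distance between two vertices must be
recovered from their two strings alone~\cite{Peleg,GPPR}. For weighted planar
graphs, exact labels need $\Omega(\sqrt n)$ bits~\cite{GPPR}. Approximation
changes the picture: Thorup~\cite{Thorup} and Klein~\cite{Klein} obtained
stretch $1+\eps$ in undirected planar graphs with labels of only
$\Oh(\eps^{-1}\log n)$ words.

These labels are \emph{scale-free}, meaning that the number of words does not
depend on the ratio $W$ between the largest and the smallest edge weight.
Thorup also treated planar digraphs, but there he builds a separate label for
each of the $\Oh(\log(nW))$ distance scales. For weights given in floating-point
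notation, $\log W$ can exceed $n$, and then this construction is worse than
storing all distances.

The same factor appears in later distance oracles for planar
digraphs~\cite{LeWN}. One could hope that it is an artifact of the analysis. In
undirected graphs, edges that are negligible at the current scale can be
contracted, so each edge matters at only a few scales. We show that in planar
digraphs nothing can replace this contraction step.

\subsection{Distance Labels, Routing, and Bottleneck Labels}

We consider three ways of distributing information over the vertices of a
weighted digraph. Appendix~\ref{app:defs} contains the formal definitions.

\begin{itemize}
\item \textbf{Distance labels:} From the labels of $u$ and $v$, compute a
number between $d(u,v)$ and $\alpha\cdot d(u,v)$. We call $\alpha$ the
\emph{stretch}.
\item \textbf{Routing:} Forward a packet from $u$ to $v$ along a path of length
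at most $\alpha\cdot d(u,v)$, using the address of $v$ and the tables of the
visited vertices.
\item \textbf{Bottleneck labels:} From the labels of $u$ and $v$, compute the
smallest $w$ such that $u$ reaches $v$ using edges of weight at most $w$.
\end{itemize}

For constant stretch, we know of no previous lower bound for distance labels in
planar digraphs beyond the $\Omega(\log n+\log\log W)$ bits needed to tell
vertices and orders of magnitude apart. This leaves an exponential gap in the
dependence on $W$, and raises the following question.

\begin{center}
\emph{Do planar digraphs have approximate distance labels of
$\operatorname{poly}(\log n,\log\log W)$ bits,\\
or is the factor $\log W$ in Thorup's labels necessary?}
\end{center}

\subsection{Our Results}

We prove that the factor is necessary. Our lower bounds are unconditional and
place no restriction on the form of the labels or on the decoding time. The main
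theorem covers all values of the stretch.

\begin{theorem}\label{thm:main}
Let $\eps>0$, and put $\eta:=\min\{\eps,1\}$ and $q:=1+4\eps+2\sqrt\eps$. Let
$n\ge16$ and $W\ge(n/\eta)^2$ be integers with $\Lambda:=\log W/\log q\ge8$, and
put $K:=\min\{\Lambda,\sqrt n\}$. Every distance labeling of stretch $1+\eps$
for $n$-vertex planar DAGs with weights in $\{1,\dots,W\}$ has length
\[
 \Omega\Big(K\cdot\log\frac{2\Lambda}{K}\cdot\frac{\log n}{\log K}\Big),
\]
where the hidden constant is absolute.
\end{theorem}

Here $\Lambda=\Theta(\log W/\sqrt\eps)$ for $\eps\le1$, and
$\Lambda=\Theta(\log W/\log(1+\eps))$ for $\eps\ge1$. In particular, if the
weights are unbounded, then no finite stretch allows labels of $o(\sqrt n)$
bits. For fixed stretch, known constructions nearly match the theorem.

\begin{theorem}\label{thm:fixed}
Fix $\alpha>1$. For large $n$ and $W\ge n^3$, let $L$ be the optimal length of
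distance labels of stretch $\alpha$ for $n$-vertex planar digraphs with weights
in $\{1,\dots,W\}$.
\begin{enumerate}
\item[(i)] If $\log W\le\sqrt n$, then
$\Omega\big(\log W\cdot\frac{\log n}{\log\log W}\big)\le L\le
\Oh(\log W\cdot\log^2n)$.
\item[(ii)] If $\log W\ge\sqrt n$, then
$\Omega\big(\sqrt n\cdot\log\frac{2\log W}{\sqrt n}\big)\le L\le
\Oh(\sqrt n\cdot\log\log W)$.
\end{enumerate}
\end{theorem}

Thus $L=\Theta(\sqrt n\log\log W)$ whenever $\log W\ge n^{1/2+\Omega(1)}$. At the
other extreme, the factor $\log n/\log\log W$ in (i) keeps the bound meaningful
for small weights.

\begin{corollary}\label{cor:unweighted}
For every fixed stretch, distance labels for unweighted $n$-vertex planar DAGs
have length $\Omega(\log^2n/\log\log n)$.
\end{corollary}

This separates directed from undirected planar graphs. For unweighted undirected
planar graphs and fixed $\eps$, one gets $\Oh(\log n)$ bits by combining tree
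covers of constant size~\cite{CCLMST} with approximate labels for
trees~\cite{FGNW}. We also determine which minor-closed classes admit small
scale-free labels in the directed setting.

\begin{corollary}\label{cor:minor}
Let $\mathcal C$ be a minor-closed class, and consider digraphs whose underlying
graph lies in $\mathcal C$. If $\mathcal C$ excludes a planar graph, then labels
of $\Oh(\log n\,(\log n+\log\log W))$ bits achieve any fixed stretch $\alpha>1$.
Otherwise, the lower bound of Theorem~\ref{thm:main} applies.
\end{corollary}

Undirected planar graphs have $(1+\eps)$-stretch routing schemes with
polylogarithmic addresses and tables~\cite{Thorup}. In digraphs, short addresses
can force almost linear tables.

\begin{theorem}\label{thm:routing}
There is a constant $c>0$ with the following property. Let $\alpha\ge1$,
$W\ge n^2$, and $\Lambda':=\log W/\log(4\alpha)$. Consider a routing scheme of
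stretch $\alpha$ for $n$-vertex planar DAGs with weights in $\{1,\dots,W\}$. If
its addresses have at most $\lambda$ bits, where
$1\le\lambda\le c\min\{\sqrt n,\Lambda'\}$, then some table has at least
$c\min\{n/\lambda,\Lambda'\}$ bits.
\end{theorem}

Behind all these results is a lower bound for bottleneck paths, which is tight.
In undirected graphs, by contrast, bottleneck values are determined by a minimum
spanning tree and have polylogarithmic labels~\cite{KKKP}.

\begin{theorem}\label{thm:bottleneck}
The optimal length of bottleneck labels for $n$-vertex planar digraphs with
weights in $\{1,\dots,n\}$ is $\Theta(\sqrt n\log n)$.
\end{theorem}

Two gaps remain open. For fixed stretch and $W=\operatorname{poly}(n)$, the
bounds in Theorem~\ref{thm:fixed} differ by a factor $\log n\log\log n$. Moreover,
we do not determine the dependence on small $\eps$: our lower bound grows roughly
like $\eps^{-1/2}$, and Thorup's upper bound like $\eps^{-1}$.

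\subsection{Technical Overview}

Gavoille, Peleg, P\'erennes, and Raz~\cite{GPPR} proved their lower bound for
exact labels by hiding a table in small perturbations of a weighted grid. An
approximation erases such perturbations. We therefore hide the table in the
\emph{maximum} weight on a path.

In our directed grid, moving down is almost free, and the cost of moving right
is governed by the diagonal on which the edge lies. The row of the source then
offers the cheapest way into every later column. Hence the bottleneck from source
$i$ to sink $p$ is the edge in row $i$ and column $p$, and this edge stores one
table entry. A grid of side $t$ has only $\Oh(t)$ diagonals, so $\Oh(t)$ distinct
weights suffice to store $\Omega(t^2)$ bits.

Next we move the weights into the exponent. This is the device by which
Bringmann, K\"unnemann, and W\k{e}grzycki~\cite{BKW} reduce exact $(\min,\max)$
problems to approximate $(\min,+)$ problems. We decode each row from left to
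right, which lets us use the base $1+\Oh(\sqrt\eps)$ for small $\eps$. Altogether,
$t\approx\Lambda$ terminals on each side need $\Omega(t)$ bits per label.

For polynomial weights and fixed stretch, this only gives the trivial bound
$\Omega(\log n)$. To go further, we replace every terminal by a recursive copy of
the whole construction, and repeat this for about $\log n/\log t$ levels. All
levels use the same range of weights. Counting the bits in a single graph would
not show that the costs of the levels add up, because the lowest level holds
most of the bits. Instead we count distinct labels over all graphs, and we
strengthen the induction to schemes that label many graphs at once. This extends
the counting argument that~\cite{GPPR} gave for exact distances in binary trees.

\subsection{Further Related Work}

\paragraph{Labels for planar graphs}
Approximate distance labels were studied in~\cite{GKKPP}. Boneh et
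al.~\cite{BCGMW} extended approximate labels for planar digraphs to tolerate a
vertex failure. A recent preprint~\cite{Exact} gives exact labels of
$\widetilde\Oh(n^{1/3})$ bits for unweighted planar graphs. Kopelowitz, Korin, and
Roditty~\cite{KKR} prove lower bounds for approximate labels in general sparse
graphs.

\paragraph{Exponential weights in digraphs}
Hoppenworth, Xu, and Xu~\cite{HXX} use rapidly growing weights to obtain lower
bounds for approximate preservers and hopsets in digraphs. Bernstein, Bodwin, and
Wein~\cite{BBW} show that preserving the shortest paths of a digraph, even
approximately, can require exponential aspect ratio. These results restrict the
representation to be a graph, and are not bounds on label length.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the known results that we
use. Section~\ref{sec:grid} introduces the grid, and Section~\ref{sec:main}
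proves Theorem~\ref{thm:main}. Section~\ref{sec:upper} gives the upper bounds
and derives Theorems~\ref{thm:fixed} and~\ref{thm:bottleneck} and the two
corollaries. Routing is treated in Section~\ref{sec:routing}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
We write $[k]:=\{1,\dots,k\}$, and logarithms have base $2$. The distance from
$u$ to $v$ in $G$ is $d_G(u,v)$, with $d_G(u,v)=\infty$ if there is no path. A
\emph{unit edge} is an edge of weight $1$. The \emph{length} of a labeling scheme
is the maximum number of bits in a label. A scheme of length $\ell$ uses fewer
than $2^{\ell+1}$ distinct labels. The decoder may know $n$, $W$, and the stretch.
Graphs with fewer than $n$ vertices are padded with isolated vertices.

\paragraph{Known results}
Our lower bounds are self-contained. For the upper bounds we use two facts.

\begin{fact}[\cite{LT,RS}]\label{fact:sep}
Every $n$-vertex planar graph has a set of $\Oh(\sqrt n)$ vertices whose removal
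leaves components with at most $2n/3$ vertices. In a minor-closed class that
excludes a planar graph, $\Oh(1)$ vertices suffice.
\end{fact}

\begin{fact}[Thorup~\cite{Thorup}]\label{fact:thorup}
Let $G$ be an $n$-vertex planar digraph with nonnegative integer weights, and let
$D>0$ and $0<\delta\le1$. There are labels of $\Oh(\delta^{-1}\log n)$ words that
yield an estimate of $d_G(u,v)$ for all $u,v$. The estimate is never below
$d_G(u,v)$, and it is at most $d_G(u,v)+\delta D$ if $d_G(u,v)\le D$. A word holds
an identifier or the length of a path.
\end{fact}

\section{Encoding a Table in a Directed Grid}\label{sec:grid}

In this section we build a planar DAG whose bottleneck values spell out a given
table (Section~\ref{sec:max}). We then show that, after reweighting, approximate
distances determine the table as well (Section~\ref{sec:sum}).

\subsection{Bottleneck Values}\label{sec:max}

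Let $1\le m\le N$ and $s\ge2$ be integers. The \emph{grid} $\Gamma(m,N)$ has a
vertex $(i,p)$ for all $p\in[N]$ and $0\le i\le\min\{m,p\}$. We call $i$ the row
and $p$ the column. Put
\[
 I:=\{(i,p)\mid i\in[m],\ i<p\le N\}.
\]
There is a \emph{column edge} $(i,p)\to(i-1,p)$ for every vertex with $i\ge1$, and
a \emph{row edge} $(i,p-1)\to(i,p)$ for every $(i,p)\in I$. The vertex $(i,i)$ is
\emph{entrance} $i$, for $i\in[m]$, and the vertex $(0,p)$ is \emph{exit} $p$.
See Figure~\ref{fig:grid}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.7cm,y=0.85cm,>=stealth]
\foreach \i/\p in {0/1,1/1,0/2,1/2,2/2,0/3,1/3,2/3,3/3,0/4,1/4,2/4,3/4,4/4}
  {\node[circle,fill,inner sep=1.4pt] (v\i\p) at (\p,\i) {};}
\foreach \i/\j/\p in {1/0/1,1/0/2,2/1/2,1/0/3,2/1/3,3/2/3,1/0/4,2/1/4,3/2/4,4/3/4}
  {\draw[->,gray] (v\i\p) -- (v\j\p);}
\foreach \i/\o/\p/\k in {1/1/2/1,1/2/3/2,1/3/4/3,2/2/3/1,2/3/4/2,3/3/4/1}
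  {\draw[->,thick] (v\i\o) -- node[above]{\small $\k$} (v\i\p);}
\foreach \p in {1,2,3,4}
  {\node[above left] at (\p,\p) {\small entrance $\p$};
   \node[below] at (\p,-0.1) {\small exit $\p$};}
\end{tikzpicture}
\caption{The grid $\Gamma(4,4)$. Each row edge is marked with its diagonal $p-i$.
Edges on later diagonals have higher levels.}
\label{fig:grid}
\end{figure}

Place vertex $(i,p)$ at the point $(p,\,i-p)$. This is a shear of
Figure~\ref{fig:grid}, so it is a planar drawing, and all edges point downward.
The entrances can be accessed from above and the exits from below, both in
left-to-right order.

A \emph{table} is a function $B\colon I\to[s]$. It gives the row edge entering
$(i,p)$ the \emph{level}
\[
 e_B(i,p):=(p-i-1)\,s+B(i,p).
\]
For $(i,p)\in I$, the \emph{straight path} from entrance $i$ to exit $p$ follows
row $i$ to column $p$ and then descends that column.

\begin{lemma}\label{lem:grid}
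Let $(i,p)\in I$.
\begin{enumerate}
\item[(i)] The levels $e_B(i,i+1),\dots,e_B(i,p)$ of the row edges on the straight
path are strictly increasing.
\item[(ii)] For each $p'$ with $i<p'\le p$, every path from entrance $i$ to exit $p$
contains a row edge that enters column $p'$ and has level at least $e_B(i,p')$.
\end{enumerate}
\end{lemma}

\begin{proof}
A row edge on diagonal $k=p-i$ has its level in $\{(k-1)s+1,\dots,ks\}$. So a later
diagonal always gives a higher level, which proves (i). For (ii), note that the path
must enter column $p'$, and that it never moves to a higher row. Hence it enters
column $p'$ in some row $i'\le i$. If $i'=i$, the level is $e_B(i,p')$. Otherwise,
the edge lies on diagonal $p'-i'>p'-i$, and its level is higher.
\end{proof}

In particular, the minimum over all paths from entrance $i$ to exit $p$ of the
largest level on the path equals $e_B(i,p)$.

\subsection{Approximate Distances}\label{sec:sum}

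Let $U\ge1$ and $q>1$. The \emph{weighted grid} of $B$ is $\Gamma(m,N)$ with weight
$1$ on each column edge and weight $\lceil Uq^{e}\rceil$ on each row edge of level
$e$. For $(i,p)\in I$ define
\[
 S_B(i,p):=U\sum_{p'=i+1}^{p}q^{e_B(i,p')}.
\]

\begin{lemma}\label{lem:length}
Every path from entrance $i$ to exit $p$ has length at least $S_B(i,p)$. If the
straight path is extended by unit edges to a path with at most $n$ edges, then the
result has length at most $S_B(i,p)+n$.
\end{lemma}

\begin{proof}
The first claim follows by summing Lemma~\ref{lem:grid}(ii) over all $p'$. For the
second, each unit edge contributes $1$, and each row edge contributes less than $1$
beyond its term in $S_B(i,p)$.
\end{proof}

The next lemma says that estimates of these lengths identify the table. It
tolerates the additive term $n$, so the decoder need not know how the paths were
extended.

\begin{lemma}[Decoding]\label{lem:decode}
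Let $\eps>0$, $q=1+4\eps+2\sqrt\eps$, and $U=n/\min\{\eps,1\}$. For every function
$z\colon I\to\mathbb R$, there is at most one table $B$ with
\[
 S_B(i,p)\le z(i,p)\le(1+\eps)\big(S_B(i,p)+n\big)\qquad\text{for all }(i,p)\in I.
\]
\end{lemma}

\begin{proof}
Suppose that two different tables $B,B'$ satisfy the inequalities. Choose a row $i$
in which they differ, and let $p$ be the first column in which they differ in this
row. By symmetry, assume that $e:=e_B(i,p)<e_{B'}(i,p)$. The two sums agree except
for their last terms, so
\[
 S_{B'}(i,p)-S_B(i,p)\ge(q-1)\,Uq^e .
\]
By Lemma~\ref{lem:grid}(i), the sum $S_B(i,p)$ consists of distinct powers of $q$,
so $S_B(i,p)\le Uq^e\big(1+\frac1{q-1}\big)$. The choice of $U$ gives
$(1+\eps)n\le2\eps U\le2\eps Uq^e$. Therefore
\[
 z(i,p)-S_B(i,p)\le\eps S_B(i,p)+(1+\eps)n
 \le\Big(3\eps+\frac{\eps}{q-1}\Big)Uq^e .
\]
Since $q-1>2\sqrt\eps$, the factor in parentheses is less than
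$3\eps+\sqrt\eps/2<q-1$. Hence $z(i,p)<S_{B'}(i,p)$, a contradiction.
\end{proof}

\section{Lower Bound for Distance Labels}\label{sec:main}

We now prove Theorem~\ref{thm:main}. We first nest weighted grids
(Section~\ref{sec:nest}), then show that each level of nesting adds to the label
length (Section~\ref{sec:count}), and finally choose the parameters
(Section~\ref{sec:params}).

Throughout this section, $q$ and $U$ are as in Lemma~\ref{lem:decode}, and
$t,s\ge2$ are integers. All grids are $\Gamma(t,t)$. Thus $|I|=t(t-1)/2$, and there
are $s^{t(t-1)/2}$ tables.

\subsection{Nested Grids}\label{sec:nest}

For $h\ge0$ we define a family $\G_h$ of weighted digraphs. Each member has a
\emph{top} vertex, a \emph{bottom} vertex, and a set of distinguished vertices,
called \emph{sites}, which are indexed by $[2t]^h$.

The only member of $\G_0$ is a single vertex, which is its top, its bottom, and its
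site. For $h\ge1$, the family $\G_h$ consists of the graphs
$\langle B;G_1,\dots,G_{2t}\rangle$, where $B$ is a table and
$G_1,\dots,G_{2t}\in\G_{h-1}$. Such a graph is the disjoint union of the weighted
grid of $B$, the \emph{children} $G_1,\dots,G_{2t}$, a new top, and a new bottom,
together with the following unit edges for each $i\in[t]$:
\begin{itemize}
\item from the new top to the top of $G_i$,
\item from the bottom of $G_i$ to entrance $i$,
\item from exit $i$ to the top of $G_{t+i}$, and
\item from the bottom of $G_{t+i}$ to the new bottom.
\end{itemize}
For $c\in[2t]$ and $y\in[2t]^{h-1}$, its site $(c,y)$ is the site $y$ of $G_c$.

\begin{lemma}\label{lem:structure}
Every $G\in\G_h$ is a planar DAG with at most $(2t)^{h+1}$ vertices and weights at
most $\lceil Uq^{(t-1)s}\rceil$. Each site lies on a path from the top to the bottom
that consists of unit edges.
\end{lemma}

\begin{proof}
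By induction, each member has a planar drawing in which all edges point downward,
the top is the highest vertex, and the bottom is the lowest. Indeed, put
$G_1,\dots,G_t$ side by side above the sheared drawing of the grid, and put
$G_{t+1},\dots,G_{2t}$ side by side below it. The new edges can then be drawn without
crossings.

Column $i$ of the grid is a path of unit edges from entrance $i$ to exit $i$. It
joins any top-to-bottom path of $G_i$ to any top-to-bottom path of $G_{t+i}$. The
claim about sites follows by induction.

All levels are at most $(t-1)s$, which bounds the weights. The number $n_h$ of
vertices satisfies $n_0=1$ and $n_h=2t\,n_{h-1}+t(t+3)/2+2$. For $t\ge2$ this implies
$n_h+2t-1\le2t\,(n_{h-1}+2t-1)$, and hence $n_h+2t-1\le(2t)^{h+1}$.
\end{proof}

From now on we only consider depths $h$ with $(2t)^{h+1}\le n$.

\begin{lemma}\label{lem:distances}
Let $G=\langle B;G_1,\dots,G_{2t}\rangle\in\G_h$ and $y,y'\in[2t]^{h-1}$.
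\begin{enumerate}
\item[(i)] For all $c\in[2t]$, we have $d_G\big((c,y),(c,y')\big)=d_{G_c}(y,y')$.
\item[(ii)] For all $(i,p)\in I$, we have
$S_B(i,p)\le d_G\big((i,y),(t+p,y')\big)\le S_B(i,p)+n$.
\end{enumerate}
\end{lemma}

\begin{proof}
A path can leave $G_c$ only from its bottom and can enter $G_c$ only at its top. The
top of $G_c$ reaches its bottom and $G$ is acyclic, so a path that leaves $G_c$ never
returns. This proves (i).

Every path from $G_i$ to $G_{t+p}$ crosses the grid from entrance $i$ to exit $p$. By
Lemma~\ref{lem:structure}, the straight path can be extended by unit edges to a path
between the two sites. This path has fewer than $n$ edges. So (ii) follows from
Lemma~\ref{lem:length}.
\end{proof}

\subsection{Counting Labels}\label{sec:count}

For the induction we need schemes that label several graphs simultaneously. An
\emph{$(h,r)$-scheme} consists of a finite set $\Sigma$, an encoder, and a decoder.
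Given a tuple $(G^1,\dots,G^r)\in\G_h^r$, the encoder assigns one label in $\Sigma$ to
each index $x\in[2t]^h$. Given the labels of $x$ and $x'$, the decoder outputs $r$
values. The $\rho$-th value must lie between $d_{G^\rho}(x,x')$ and
$(1+\eps)\,d_{G^\rho}(x,x')$.

Let $\sigma(h,r)$ be the minimum of $|\Sigma|$ over all $(h,r)$-schemes. It is finite
because $\G_h$ is finite, and it is at least $1$.

\begin{lemma}[Direct Sum]\label{lem:sum}
For all $h,r\ge1$,
\[
 \sigma(h,r)^{2t}\ \ge\ s^{\,r\,t(t-1)/2}\cdot\sigma(h-1,\,2tr).
\]
\end{lemma}

\begin{proof}
Fix an $(h,r)$-scheme with $|\Sigma|=\sigma(h,r)$. For each sequence
$\mathbf B=(B^1,\dots,B^r)$ of tables, we derive an $(h-1,2tr)$-scheme.

Suppose that we are given graphs $G^\rho_c\in\G_{h-1}$ for $\rho\in[r]$ and
$c\in[2t]$. Form the graphs
$G^\rho:=\langle B^\rho;G^\rho_1,\dots,G^\rho_{2t}\rangle$, and let $\ell(x)$ be the
label that the fixed scheme assigns to $x$ for the tuple $(G^1,\dots,G^r)$. We give
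$y\in[2t]^{h-1}$ the new label
\[
 \big(\ell(1,y),\ \ell(2,y),\ \dots,\ \ell(2t,y)\big)\in\Sigma^{2t}.
\]
Let $\Sigma_{\mathbf B}\subseteq\Sigma^{2t}$ be the set of all new labels that occur,
over all choices of the graphs $G^\rho_c$ and of $y$.

\emph{Each set $\Sigma_{\mathbf B}$ is large.} To estimate the distance from $y$ to
$y'$ in $G^\rho_c$, apply the fixed decoder to the $c$-th components of the two new
labels, and return its $\rho$-th output. This is correct by
Lemma~\ref{lem:distances}(i). Hence we have an $(h-1,2tr)$-scheme with label set
$\Sigma_{\mathbf B}$, and so $|\Sigma_{\mathbf B}|\ge\sigma(h-1,2tr)$.

\emph{The sets $\Sigma_{\mathbf B}$ are pairwise disjoint.} Let
$(\ell_1,\dots,\ell_{2t})\in\Sigma_{\mathbf B}$. For $\rho\in[r]$ and $(i,p)\in I$, let
$z^\rho(i,p)$ be the $\rho$-th output of the fixed decoder on $(\ell_i,\ell_{t+p})$.
These values depend only on the tuple $(\ell_1,\dots,\ell_{2t})$. Whichever children
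and whichever index $y$ produced this tuple, Lemma~\ref{lem:distances}(ii) gives
\[
 S_{B^\rho}(i,p)\le z^\rho(i,p)\le(1+\eps)\big(S_{B^\rho}(i,p)+n\big).
\]
By Lemma~\ref{lem:decode}, the function $z^\rho$ determines $B^\rho$. Thus the tuple
determines $\mathbf B$.

There are $s^{r\,t(t-1)/2}$ sequences $\mathbf B$, and the corresponding disjoint sets
all lie in $\Sigma^{2t}$. The inequality follows.
\end{proof}

\begin{corollary}\label{cor:count}
We have $\log\sigma(h,1)\ge\frac14\,h\,(t-1)\log s$.
\end{corollary}

\begin{proof}
Put $f(h,r):=\frac1r\log\sigma(h,r)$. Take logarithms in Lemma~\ref{lem:sum} and
divide by $2tr$. This gives
\[
 f(h,r)\ge\tfrac14(t-1)\log s+f(h-1,2tr).
\]
Since $f(0,r)\ge0$ for all $r$, the claim follows by induction on $h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:params}

\begin{proof}
We choose
\[
 t:=\Big\lfloor\min\Big\{\frac\Lambda4,\frac{\sqrt n}2\Big\}\Big\rfloor,\qquad
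 s:=\Big\lfloor\frac{\Lambda}{2t}\Big\rfloor,\qquad
 h:=\Big\lfloor\frac{\log n}{\log(2t)}\Big\rfloor-1 .
\]
Since $\Lambda\ge8$ and $n\ge16$, we have $t\ge2$ and $K/8\le t\le K/2$. It follows
that $s\ge\max\{2,\lfloor\Lambda/K\rfloor\}$, and hence
$\log s=\Omega(\log(2\Lambda/K))$. Since $2t\le\sqrt n$, we have
$\log n/\log(2t)\ge2$. As $\lfloor x\rfloor-1\ge x/3$ for all $x\ge2$, we obtain
$h\ge\log n/(3\log K)$.

By Lemma~\ref{lem:structure}, the members of $\G_h$ are planar DAGs with at most
$(2t)^{h+1}\le n$ vertices. Moreover, $U=n/\eta\le\sqrt W$ and
$q^{(t-1)s}\le q^{\Lambda/2}=\sqrt W$, so all their weights lie in $[W]$.

A distance labeling of length $\ell$ for this class of graphs, restricted to the
sites, is therefore an $(h,1)$-scheme with fewer than $2^{\ell+1}$ labels.
Corollary~\ref{cor:count} shows that $\ell+1>\frac14h(t-1)\log s$. It also shows that
more than one label is used, so $\ell\ge1$. Consequently,
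\[
 \ell\ \ge\ \tfrac18\,h\,(t-1)\log s
 \ =\ \Omega\Big(K\cdot\log\frac{2\Lambda}{K}\cdot\frac{\log n}{\log K}\Big).\qedhere
\]
\end{proof}

\section{Upper Bounds and Consequences}\label{sec:upper}

The two upper bounds that match Theorem~\ref{thm:main} are known
constructions~\cite{Thorup,GPPR} with rounded numbers. We include the rounding
because we count bits, and a word holding a distance could have $\log W$ of them.

\subsection{Upper Bounds}

\begin{lemma}\label{lem:scales}
For fixed $\alpha>1$, planar digraphs with weights in $[W]$ have distance labels of
stretch $\alpha$ and length $\Oh(\log^2n\log(nW))$.
\end{lemma}

\begin{proof}
Let $\delta:=\min\{\alpha-1,1\}/6$. For each power of two $D$ with $1\le D\le2nW$,
delete all edges heavier than $D$, and round the other weights up to multiples of
$\delta D/n$. Measured in this unit, the weights are integers of size $\Oh(n)$. Apply
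Fact~\ref{fact:thorup} with distance bound $2D$ and accuracy $\delta$. Each word has
$\Oh(\log n)$ bits, so each scale costs $\Oh(\log^2n)$ bits.

We also store an identifier, to detect the case $u=v$. Otherwise the decoder returns
the minimum estimate over all scales. No estimate is below $d:=d(u,v)$. If
$D/2<d\le D$, then the rounded distance is at most $d+\delta D\le2D$. The estimate at
this scale is thus at most $d+3\delta D\le\alpha d$.
\end{proof}

\begin{lemma}\label{lem:separators}
For fixed $\alpha>1$, planar digraphs with weights in $[W]$ have distance labels of
stretch $\alpha$ and length $\Oh(\sqrt n\log\log(nW))$, and bottleneck labels of length
$\Oh(\sqrt n\log(nW))$. If the underlying graph belongs to a minor-closed class that
excludes a planar graph, then distance labels of $\Oh(\log n\,(\log n+\log\log W))$
bits suffice.
\end{lemma}

\begin{proof}
Decompose the underlying graph recursively into pieces, using Fact~\ref{fact:sep}.
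Each vertex $u$ lies in $\Oh(\log n)$ pieces. For each of them, $u$ stores the name of
the piece, and the values $d_G(u,z)$ and $d_G(z,u)$ for all vertices $z$ of its
separator, in a fixed order. Finite positive values are rounded up to a power of
$\alpha$, so each value takes $\Oh(\log\log(nW))$ bits. In the planar case the separator
sizes are bounded by a geometric series with sum $\Oh(\sqrt n)$. In the other case they
sum to $\Oh(\log n)$.

The decoder minimizes the rounded value of $d_G(u,z)+d_G(z,v)$ over all separator
vertices $z$ of the pieces that contain both $u$ and $v$. The smallest piece containing
a shortest path from $u$ to $v$ has a separator vertex on that path, so the stretch is
at most $\alpha$. For bottleneck labels, store exact bottleneck values and replace the
sum by a maximum.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The upper bounds are Lemmas~\ref{lem:scales} and~\ref{lem:separators}. For the lower
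bounds, put $\eps:=\alpha-1$. As $\eps$ is fixed and $W\ge n^3$, the hypotheses of
Theorem~\ref{thm:main} hold for large $n$, and $\Lambda=\Theta(\log W)$. In case (i) we
have $K=\Theta(\log W)$, and in case (ii) we have $K=\Theta(\sqrt n)$. Substituting
these values gives the stated bounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unweighted}]
Increasing the stretch only makes the problem easier, so assume $\alpha>1$. Let
$n_0:=\lfloor(n/4)^{1/4}\rfloor$ and $W:=n_0^3$. Take a planar DAG with $n_0$ vertices
and weights in $[W]$, and replace each edge of weight $w$ by a path of $w$ unit edges.
The result is a planar DAG with at most $n_0+3n_0W\le n$ vertices, and the distances
between the original vertices are unchanged. Hence the lower bound of
Theorem~\ref{thm:fixed}(i), which was proved for DAGs, applies with parameters $n_0$ and
$W$. It is $\Omega(\log^2n/\log\log n)$.
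\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
If $\mathcal C$ excludes a planar graph, apply Lemma~\ref{lem:separators}. Otherwise
$\mathcal C$ contains all planar graphs, including the underlying graphs of our
instances.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bottleneck}]
The upper bound is part of Lemma~\ref{lem:separators}. For the lower bound, let
$t:=s:=\lfloor\sqrt n/2\rfloor$ and consider $\Gamma(t,t)$. Give each column edge weight
$1$, and give each row edge its level as its weight. The graph has at most $n$ vertices,
and all weights lie in $[n]$. By Lemma~\ref{lem:grid}, the bottleneck value from entrance
$i$ to exit $p$ is $e_B(i,p)$ for all $(i,p)\in I$. So the labels of the $2t$ entrances
and exits determine $B$. If the labels have length at most $\ell$, then
$2t(\ell+1)\ge\frac12t(t-1)\log t$, and hence $\ell=\Omega(\sqrt n\log n)$.
\end{proof}

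\section{Lower Bound for Routing}\label{sec:routing}

A shortest path through a single grid is the straight path, whatever the table is, so
routing in one grid reveals nothing. We therefore let the source choose between two
grids with complementary tables.

\begin{proof}[Proof of Theorem~\ref{thm:routing}]
We may assume that $\lambda$ and $W$ are integers. Put
\[
 m:=4(\lambda+1),\qquad
 N:=\Big\lfloor\min\Big\{\frac n{3m},\frac{\Lambda'}4\Big\}\Big\rfloor .
\]
If $c$ is small enough, the assumption on $\lambda$ ensures that $N\ge2m$. We use the grid
$\Gamma(m,N)$ with $s:=2$, $U:=n$, and $q:=4\alpha$.

\paragraph{Construction}
Given a table $B\colon I\to\{1,2\}$, take the weighted grids of $B$ and of the table
$3-B$. Add sources $u_1,\dots,u_m$ and sinks $v_1,\dots,v_N$. Join $u_i$ by a unit edge to
entrance $i$ of each grid, and join exit $p$ of each grid by a unit edge to $v_p$.

The graph is acyclic. It is also planar: put the sources on the upper side of a rectangle
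and the sinks on its lower side, and draw one grid on its front and the other on its back.
There are at most $2(m+1)N+m+N\le3mN\le n$ vertices. All levels are at most $2N$, and
$Uq^{2N}\le n\sqrt W\le W$, so all weights lie in $[W]$.

\paragraph{The first edge reveals the table}
Let $(i,p)\in I$. A path from $u_i$ to $v_p$ stays inside the grid that it enters first.
In one of the two grids, the row edge entering $(i,p)$ has some level $e$, and in the other
it has level $e+1$. By Lemmas~\ref{lem:grid}(i) and~\ref{lem:length}, the grid with level
$e$ offers a path of length at most
\[
 Uq^e\cdot\frac q{q-1}+n\ \le\ 3Uq^e .
\]
Every path through the other grid has length at least $Uq^{e+1}=4\alpha Uq^e$. Hence a
scheme of stretch $\alpha$ must send the packet into the grid with level $e$. This choice
determines $B(i,p)$.

\paragraph{Counting}
Suppose that all routing tables have at most $\beta$ bits. Record the routing table of each
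source, one more bit per source that says which of its two ports leads to the grid of $B$,
and the address of each sink. This record determines all first edges, and hence $B$. Since
$|I|\ge m(N-m)\ge mN/2$, we obtain
\[
 m(\beta+2)+N(\lambda+1)\ \ge\ mN/2 .
\]
By the choice of $m$, we have $N(\lambda+1)=mN/4$. Thus $\beta\ge N/4-2\ge N/8$, where we
used $N\ge2m\ge16$. Finally, $N=\Omega(\min\{n/\lambda,\Lambda'\})$, which proves the
theorem for a small enough $c$.
\end{proof}

\appendix
\section{Problem Definitions}\label{app:defs}

In each problem, an encoder sees a digraph $G$ with $n$ vertices and weights in $[W]$, and
chooses the stored strings. The decoding rule may depend on $n$, $W$, and $\alpha$, but not
on $G$.

\defproblem{Distance Labeling with Stretch $\alpha$}
{A binary label at each vertex.}
{From the labels of $u$ and $v$, compute $\tilde d$ with
$d_G(u,v)\le\tilde d\le\alpha\,d_G(u,v)$.}

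\defproblem{Bottleneck Labeling}
{A binary label at each vertex.}
{From the labels of $u$ and $v$, compute the minimum, over all paths from $u$ to $v$, of
the largest edge weight on the path. The answer is $0$ if $u=v$, and $\infty$ if there is
no path.}

\defproblem{Routing with Stretch $\alpha$}
{An address and a routing table at each vertex, and a numbering of its outgoing edges by
ports $1,2,\dots$}
{If $u$ reaches $v$, deliver a packet from $u$ to $v$ along a walk of length at most
$\alpha\,d_G(u,v)$. The packet starts with the address of $v$ as its header. Each visited
vertex chooses a port and a new header, of any length, as a function of its table and the
current header.}

\end{document}
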